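\documentclass{article}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\qed}{\hspace*{\fill}$\square$}
\newenvironment{proof}{\noindent{\bf Proof:}}{\qed\medskip}

\newcommand{\IN}{\mathbb{N}}
\newcommand{\IP}{\mathbb{P}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\calD}{\mathcal{D}}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\calR}{\mathcal{R}}
\newcommand{\calU}{\mathcal{U}}
\newcommand{\calV}{\mathcal{V}}
\newcommand{\Diag}{\mathbf{Diag}}
\newcommand{\PAdeg}{\mathbf{PA}}
\newcommand{\DNCdeg}{\mathbf{DNC}}
\newcommand{\DIAG}{\mathsf{DIAG}}
\newcommand{\DNC}{\mathsf{DNC}}
\newcommand{\WKL}{\mathsf{WKL}}
\newcommand{\WWKL}{\mathsf{WWKL}}
\newcommand{\RCA}{\mathsf{RCA}_0}
\newcommand{\CN}{\mathsf{C}_{\IN}}
\newcommand{\leqW}{\leq_{\mathrm{W}}}
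\newcommand{\ltW}{<_{\mathrm{W}}}
\newcommand{\bpi}[1]{\mathbf{\Pi}^0_{#1}}
\newcommand{\bsigma}[1]{\mathbf{\Sigma}^0_{#1}}

\begin{document}

\title{Diagonal functions for computably enumerable equivalence relations without PA degrees}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We construct a Turing degree that computes a diagonal function for every nontrivial computably enumerable equivalence relation and is not a PA degree. It computes no computably bounded DNC function and no Martin-L\"of random set. We also show that the oracles computing diagonal functions for all such relations form a $\bpi4$-complete set of measure zero.

The corresponding principle of reverse mathematics lies strictly between $\DNC$ and $\WKL$ and is incomparable with $\WWKL$, and we obtain similar separations for its Weihrauch degree. These results answer a problem of N.~Bazhenov.
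\end{abstract}

\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

In this paper, we study how hard it is to move every natural number out of its class under a computably enumerable equivalence relation (ceer). A \emph{diagonal function} for an equivalence relation $E$ on $\IN$ is a total function $g$ such that $g(x)$ is never $E$-equivalent to $x$. One exists exactly when $E$ is \emph{nontrivial}, meaning that it has at least two classes. Let $\Diag$ be the class of Turing degrees that compute a diagonal function for every nontrivial ceer. We show that $\Diag$ is strictly larger than the class $\PAdeg$ of PA degrees, and we determine its exact Borel complexity.

The degrees of diagonal functions were studied by S.~Badaev, N.~Bazhenov, B.~Kalmurzayev, and M.~Mustafa in \cite{BBKM24}. They proved
\[\PAdeg\subseteq\Diag\subseteq\DNCdeg,\]
where $\DNCdeg$ is the class of degrees that compute a diagonally noncomputable (DNC) function. K.M.~Ng showed that some Martin-L\"of random degree lies outside $\Diag$ (see Section~7 of \cite{Open25}), so the second inclusion is strict. In the same section of \cite{Open25}, N.~Bazhenov poses a problem in three versions: to describe $\Diag$, to find the reverse-mathematical strength of the statement $\DIAG$ that every nontrivial $\Sigma^0_1$ equivalence relation has a diagonal function, and to find the Weihrauch degree of the corresponding problem. As far as we know, it was open whether $\Diag=\PAdeg$, and whether $\DIAG$ is equivalent to weak K\"onig's lemma ($\WKL$).

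For the first version, we construct a degree in $\Diag$ that computes no computably bounded DNC function, and hence no Martin-L\"of random set. In the other direction, we construct one ceer for which almost no oracle computes a diagonal function, and for which DNC functions of any prescribed unbounded computable growth rate are insufficient. We then prove that the set of oracles with degree in $\Diag$ is $\bpi4$-complete. Thus the quantifiers in its definition cannot be reduced. In particular, $\Diag$ is not the class of degrees that compute a member of some closed, or even $\bsigma4$, subset of Baire space. This rules out every description of the kind that defines the PA degrees, the DNC degrees, and the degrees above a random set.

For the other two versions, we show that $\DIAG$ lies strictly between $\DNC$ and $\WKL$ over $\RCA$, and that it is incomparable with weak weak K\"onig's lemma ($\WWKL$). Its Weihrauch degree lies strictly between $\CN\times\DNC_\IN$ and $\CN\times\WKL$. These are separations from the natural candidates, and we do not identify $\DIAG$ with a previously studied principle. We do not know whether Ramsey's theorem for pairs implies $\DIAG$, or whether a non-PA member of $\Diag$ can be $\Delta^0_2$ or computably dominated.

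The main tool is Lemma~\ref{lem:union}. Suppose $E$ has no computable diagonal function, and consider effectively open sets of sequences of $E$-classes. The lemma says that if each of two such sets omits a sequence with finite range, then so does their union. Its proof alternates the two quantifiers over a space that is both compact and overt, in the manner of M.~Escard\'o's synthetic topology \cite{Esc04}. The view of ceers as effective discrete spaces is developed by E.~Neumann, A.~Pauly, C.~Pradic, and M.~Valenti in \cite{NPPV25}.

Our construction extends the theorem of K.~Ambos-Spies, B.~Kjos-Hanssen, S.~Lempp, and T.~Slaman \cite{AKLS04} that some DNC function computes no computably bounded DNC function. Their proof uses bushy trees, whose role is played here by Lemma~\ref{lem:union}. Our lower bounds have counterparts for Ramsey-type graph coloring, due to L.~Bienvenu, L.~Patey, and P.~Shafer \cite{BPS17} for random oracles and to L.~Patey \cite{Pat15} for slowly growing DNC functions.

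Section~\ref{sec:prelim} fixes notation, and Section~\ref{sec:avoidable} proves the lemma on unions. We turn the lemma into a forcing notion in Section~\ref{sec:forcing} and derive a basis theorem in Section~\ref{sec:basis}. Section~\ref{sec:generic} constructs the ceers used for the lower bounds. The results on $\Diag$ are collected in Section~\ref{sec:diag}, and those on $\DIAG$ in Section~\ref{sec:principle}.

\section{Preliminaries}\label{sec:prelim}

We write $\varphi^A_e$ for the $e$-th partial $A$-computable function, and $\Gamma$ for a Turing functional. A computation with a finite sequence as oracle converges only if all of its queries fall within the sequence. Concatenation of sequences is written by juxtaposition, and $[0,k]=\{0,\ldots,k\}$.

A total function $f$ is \emph{DNC relative to $A$} if $f(e)\neq\varphi^A_e(e)$ whenever the right hand side is defined. The PA degrees are those that compute a $\{0,1\}$-valued DNC function, or equivalently a member of every nonempty $\Pi^0_1$ subset of $2^\IN$. Every DNC function with finite range has PA degree \cite{Joc89}, and every Martin-L\"of random set computes a computably bounded DNC function \cite{Kuc85}. An \emph{order function} is a computable, nondecreasing, unbounded function $b$ with $b(0)\geq 2$. A $\mathrm{DNC}_b$ function is a DNC function $f$ with $f(n)<b(n)$ for all $n$.

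\subsection{Effectively open sets}

A subset of a finite product of copies of $\IN$ and $\IN^\IN$ is \emph{$A$-effectively open} if it is the union of an $A$-c.e.\ family of basic cylinders. For a finite set $J$ and $k\in\IN$, let
\[Q^J_k=([0,k]^\IN)^J\subseteq(\IN^\IN)^J.\]
A point of $(\IN^\IN)^J$ is \emph{bounded} if it belongs to $Q^J_k$ for some $k$. If $J$ is empty, these spaces have one point.

The space $Q^J_k$ is computably compact and computably overt. This means that if $\calU$ is $A$-effectively open, then so are
\[\{y\mid(\forall h\in Q^J_k)\,(y,h)\in\calU\}\quad\text{and}\quad\{y\mid(\exists h\in Q^J_k)\,(y,h)\in\calU\},\]
uniformly in an index for $\calU$ (see \cite{Esc04}). For the first set one searches for finite subcovers, and for the second one projects the cylinders that meet $Q^J_k$. In particular, $Q^J_k\subseteq\calU$ is an $A$-c.e.\ property of an index for $\calU\subseteq(\IN^\IN)^J$.

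\subsection{Ceers and diagonal functions}\label{sec:ceers}

We recall why the inclusions from \cite{BBKM24} hold. Suppose $E$ is a ceer and $a,b$ are inequivalent. A PA degree computes a set $S$ that contains the class of $a$ and is disjoint from the class of $b$. The function with value $b$ on $S$ and value $a$ elsewhere is then diagonal.

Next, for an oracle $A$ let $\psi(e)=\varphi^A_e(e)$, and define
\[x\sim_A y\iff(\exists i,j\geq 0)\,[\psi^i(x)\text{ and }\psi^j(y)\text{ are defined and equal}].\]
This is an $A$-c.e.\ equivalence relation. It is nontrivial because distinct numbers outside the domain of $\psi$ are inequivalent. Since $e\sim_A\psi(e)$ whenever $\psi(e)$ is defined, every diagonal function for $\sim_A$ is DNC relative to $A$.

The following observation shows that a non-PA member of $\Diag$ has to use diagonal functions with infinite range, and has to compute them nonuniformly.

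\begin{lemma}
The following are equivalent for a Turing degree $\mathbf d$:
\begin{itemize}
\item[(i)] $\mathbf d$ is a PA degree.
\item[(ii)] $\mathbf d$ computes a diagonal function with finite range for every nontrivial ceer.
\item[(iii)] For every uniformly c.e.\ sequence of ceers in which $0$ and $1$ are inequivalent, $\mathbf d$ computes a sequence of diagonal functions.
\end{itemize}
\end{lemma}
\begin{proof}
The separation argument above can be applied to a whole sequence at once, so (i) implies (ii) and (iii). Applying (ii) to $\sim_\emptyset$ gives a DNC function with finite range, hence (i).

Assume (iii). Let $E_e$ be equality, unless $\varphi_e(e)=i\in\{0,1\}$, in which case its classes are $\{1-i\}$ and the rest of $\IN$. In the latter case every diagonal function $g_e$ for $E_e$ has $g_e(2)=1-i$. So $e\mapsto\min(g_e(2),1)$ is a $\{0,1\}$-valued DNC function.
\end{proof}

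\section{Avoidable open sets}\label{sec:avoidable}

Fix an oracle $A$. We call a nontrivial $A$-c.e.\ equivalence relation \emph{weakly precomplete relative to $A$} if it has no $A$-computable diagonal function. For computable $A$ this agrees with the usual notion \cite{BS16}.

In this section, $\bE=(E_c)_{c\in J}$ is a finite family of such relations, with repetitions allowed. Tuples $a,a'\in\IN^J$ are \emph{equivalent} if $a_c\mathrel{E_c}a'_c$ for all $c\in J$. Points $h,h'\in(\IN^\IN)^J$ are \emph{equivalent} if $h_c(n)\mathrel{E_c}h'_c(n)$ for all $c\in J$ and $n\in\IN$. A subset of either space is \emph{invariant} if it is closed under equivalence.

For a single precomplete ceer, the next lemma goes back to A.~Visser \cite{Vis80}.

\begin{lemma}\label{lem:local}
If $U_1,\ldots,U_m$ are invariant $A$-c.e.\ proper subsets of $\IN^J$, then their union is a proper subset of $\IN^J$.
\end{lemma}
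\begin{proof}
Choose $a^i\notin U_i$ for each $i$, and fix $c\in J$. Let $V_i$ be the set of all $x$ such that replacing the $c$-th coordinate of $a^i$ by $x$ gives a member of $U_i$. Then $V_i$ is $A$-c.e.\ and is disjoint from the $E_c$-class of $a^i_c$.

If the sets $V_i$ covered $\IN$, then on input $x$ we could search for $i$ with $x\in V_i$ and output $a^i_c$. This would be an $A$-computable diagonal function for $E_c$. So some $x$ lies in none of the $V_i$. Replace the $c$-th coordinate of every $a^i$ by this $x$. The new tuples still satisfy $a^i\notin U_i$, and they agree at $c$. After doing this for each $c\in J$ in turn, we are left with a single tuple that lies outside every $U_i$.
\end{proof}

\begin{definition}
An invariant open set $\calU\subseteq(\IN^\IN)^J$ is \emph{avoidable} if some bounded point does not belong to $\calU$.
\qed
\end{definition}

\begin{lemma}\label{lem:union}
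A finite union of $A$-effectively open avoidable sets is avoidable.
\end{lemma}
\begin{proof}
It is enough to consider two sets $\calU_0$ and $\calU_1$. Choose $k$ such that neither of them contains $Q=Q^J_k$.

A \emph{table} is a tuple $t=(t_{c,i,j})$ of natural numbers indexed by $J\times[0,k]^2$. We attach the relation $E_c$ to the coordinate $(c,i,j)$, so that Lemma~\ref{lem:local} applies to sets of tables. For $f,g\in Q$, define the bounded point $t(f,g)\in(\IN^\IN)^J$ by
\[t(f,g)_c(n)=t_{c,\,f_c(n),\,g_c(n)}.\]
Now put
\begin{eqnarray*}
W_0&=&\{t\mid(\forall f\in Q)(\exists g\in Q)\;t(f,g)\in\calU_0\},\\
W_1&=&\{t\mid(\exists f\in Q)(\forall g\in Q)\;t(f,g)\in\calU_1\}.
\end{eqnarray*}
Both sets are $A$-c.e., because $Q$ is computably compact and computably overt. They are invariant, because equivalent tables give equivalent points $t(f,g)$.

The table $t_{c,i,j}=i$ satisfies $t(f,g)=f$, so it is not in $W_0$. The table $t_{c,i,j}=j$ satisfies $t(f,g)=g$, so it is not in $W_1$. By Lemma~\ref{lem:local}, some table $t$ is in neither set. Since $t\notin W_0$, there is $f\in Q$ such that $t(f,g)\notin\calU_0$ for all $g\in Q$. Since $t\notin W_1$, for this $f$ there is $g\in Q$ with $t(f,g)\notin\calU_1$. Then $t(f,g)$ is a bounded point outside $\calU_0\cup\calU_1$.
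\end{proof}

Note that the bound may grow at each application of the lemma. This is how the construction below escapes from diagonal functions with finite range.

\section{The forcing notion ($\IP^A$)}\label{sec:forcing}

We will build an infinite sequence $Z$ of pairs of natural numbers, which we regard as a point of Baire space. For a finite or infinite sequence $r$ of pairs, the \emph{column} $r_c$ is the sequence of second coordinates of those entries of $r$ whose first coordinate is $c$. Some columns of $Z$ will be finite variants of diagonal functions.

\begin{definition}
A \emph{condition} of $\IP^A$ is a tuple $p=(s,\bE,I,\calU)$, where:
\begin{itemize}
\item $s$ is a finite sequence of pairs, called the \emph{stem}.
\item $\bE=(E_c)_{c\in J}$ is a family of relations that are weakly precomplete relative to $A$, indexed by a finite set $J\subseteq\IN$ of \emph{active} columns.
\item $I\subseteq\IN\setminus J$ is a finite set of \emph{finished} columns.
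\item $\calU\subseteq(\IN^\IN)^J$ is $A$-effectively open and avoidable.
\end{itemize}
For a finite sequence $r$ of pairs and $h\in(\IN^\IN)^{J'}$ with $J'\supseteq J$, write $r*h=(r_ch_c)_{c\in J}$. A condition $q=(s',\bE',I',\calU')$ \emph{extends} $p$, written $q\leq p$, if $\bE'$ extends $\bE$, $I'\supseteq I$, and $s'=sr$ for some $r$ such that:
\begin{enumerate}
\item $r$ has no entry in a column of $I$, and
\item $r*h\in\calU$ implies $h\in\calU'$, for all $h$.\qed
\end{enumerate}
\end{definition}

The set $\calU$ consists of the forbidden continuations of the active columns. Columns outside $I\cup J$ are called \emph{free}. Extension is clearly transitive.

We say that $r$ is \emph{admissible} for $p$ if it has no entry in a column of $I$ and $r*h\notin\calU$ for some bounded $h$. In this case
\[pr=(sr,\bE,I,\{h\mid r*h\in\calU\})\]
is a condition extending $p$. Initial segments of admissible sequences are admissible. If $q\leq p$ has stem $sr$ and $r'$ is admissible for $q$, then $rr'$ is admissible for $p$.

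Let $[p]$ be the set of all infinite $Z$ extending $s$ such that $r$ is admissible for $p$ whenever $sr$ is an initial segment of $Z$. By the previous remarks, $q\leq p$ implies $[q]\subseteq[p]$. Moreover, if $p_0\geq p_1\geq\cdots$ have stems of unbounded length, then the union of the stems belongs to every $[p_i]$.

Given $p=(s,\bE,I,\calU)$ and a set $C$ of finite sequences of pairs, let $\calO_p(C)$ be the set of all $h\in(\IN^\IN)^J$ for which there is $r\in C$, with no entry in a column of $I$, satisfying
\[(\forall c\in J)(\forall n<|r_c|)\;h_c(n)\mathrel{E_c}r_c(n).\]
This set is invariant and open. It is effectively open relative to any oracle that computes $A$ and enumerates $C$, and $C\mapsto\calO_p(C)$ preserves unions.

\begin{lemma}\label{lem:question}
Let $p=(s,\bE,I,\calU)$ be a condition with $Q^J_k\not\subseteq\calU$, and let $C$ be $A$-c.e.
\begin{itemize}
\item[(i)] If $\calU\cup\calO_p(C)$ is avoidable, then $q=(s,\bE,I,\calU\cup\calO_p(C))$ extends $p$, and no $Z\in[q]$ extends $sr$ for any $r\in C$.
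\item[(ii)] If $Q^J_k\subseteq\calU\cup\calO_p(C)$, then some $r\in C$ is admissible for $p$.
\end{itemize}
\end{lemma}
\begin{proof}
For (i), it is clear that $q\leq p$. If $r\in C$ has no entry in a column of $I$, then $r*h\in\calO_p(C)$ for every $h$. So no member of $C$ is admissible for $q$.

For (ii), take $h\in Q^J_k\setminus\calU$, and let $r\in C$ witness $h\in\calO_p(C)$. Delete the first $|r_c|$ values from each $h_c$ to obtain a bounded point $h'$. Then $r*h'$ is equivalent to $h$, hence it is not in $\calU$.
\end{proof}

\begin{lemma}\label{lem:build}
Given countably many dense subsets of $\IP^A$, there is a descending sequence $(p_i)_{i\in\IN}$ that meets all of them and a point $Z\in\bigcap_i[p_i]$ such that $A\oplus Z$ computes a diagonal function for every nontrivial $A$-c.e.\ equivalence relation.
\end{lemma}
\begin{proof}
We use two operations on a condition $p=(s,\bE,I,\calU)$.

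To \emph{activate} a relation $E$ that is weakly precomplete relative to $A$, choose a free column $c$, put $E_c=E$, and replace $\calU$ by
\[\{(h,h_c)\mid h\in\calU\text{ or }(\exists n)\;h_c(n)\mathrel{E}(|s_c|+n)\}.\]
This set is invariant and $A$-effectively open. It is avoidable because $E$, being nontrivial, has a diagonal function with two values. If $q$ is the resulting extension of $p$ and $Z\in[q]$, then $Z_c(x)$ is inequivalent to $x$ for every $x\geq|s_c|$ at which it is defined.

To \emph{lengthen} $p$, choose a bounded $h\notin\calU$. Let $r$ consist of the entries $(c,h_c(0))$ for $c\in J$ and one entry in a free column. Then $r$ is admissible, and we pass to $pr$.

Start with the empty condition, and list the countably many relations that are weakly precomplete relative to $A$. At step $i$, extend into the $i$-th dense set, activate the $i$-th relation, and lengthen. Let $Z$ be the union of the stems. Every active column of $Z$ is infinite, so each listed relation has a diagonal function that is a finite variant of a column of $Z$. The remaining nontrivial $A$-c.e.\ relations have $A$-computable diagonal functions.
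\end{proof}

\section{Avoiding bounded problems}\label{sec:basis}

\begin{definition}
A \emph{bounded problem} is a sequence of sets $S_n\subseteq[0,b(n)]$, where $b$ is a computable function. A \emph{solution} is a total function $f$ with $f(n)\in S_n$ for all $n$.
\qed
\end{definition}

No effectivity is required of the sets $S_n$. Examples are the problems of finding a DNC function below a given computable bound, of separating two disjoint sets, and of computing a given set.

\begin{theorem}\label{thm:basis}
Let $A$ be an oracle, and fix countably many bounded problems with no $A$-computable solutions. There is $Z$ such that $A\oplus Z$ computes a diagonal function for every nontrivial $A$-c.e.\ equivalence relation, but computes no solution to any of the given problems.
\end{theorem}
\begin{proof}
Fix one of the problems $(S_n)_{n\in\IN}$, with bound $b$, a functional $\Gamma$, and a condition $p=(s,\bE,I,\calU)$. By Lemma~\ref{lem:build}, it suffices to find $q\leq p$ such that $\Gamma^{A\oplus Z}$ is not a solution for any $Z\in[q]$. Choose $k$ with $Q^J_k\not\subseteq\calU$, and for $v\leq b(n)$ put
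\[C_{n,v}=\{r\mid\Gamma^{A\oplus sr}(n)=v\}.\]

First assume there is $n$ such that $\calU\cup\calO_p(C_{n,v})$ is avoidable for every $v\leq b(n)$. By Lemma~\ref{lem:union}, the union of these sets is avoidable. Applying Lemma~\ref{lem:question}(i) to $\bigcup_{v\leq b(n)}C_{n,v}$ gives $q\leq p$ such that $\Gamma^{A\oplus Z}(n)$ is undefined or greater than $b(n)$ for all $Z\in[q]$.

Otherwise, for every $n$ there is $v\leq b(n)$ such that
\[Q^J_k\subseteq\calU\cup\calO_p(C_{n,v}).\]
This is an $A$-c.e.\ property of $(n,v)$, so an $A$-computable function $f$ selects such a $v$ for each $n$. Since $f$ is not a solution, there is $n$ with $f(n)\notin S_n$. By Lemma~\ref{lem:question}(ii), some $r\in C_{n,f(n)}$ is admissible for $p$. Then $\Gamma^{A\oplus Z}(n)\notin S_n$ for all $Z\in[pr]$.
\end{proof}

\begin{corollary}\label{cor:nonPA}
Some degree in $\Diag$ computes no computably bounded DNC function, and no separating set for any computably inseparable pair of c.e.\ sets. In particular, it is not a PA degree and computes no Martin-L\"of random set.
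\qed
\end{corollary}

\section{Generic ceers}\label{sec:generic}

All of our lower bounds come from ceers that identify as much as they can while keeping infinitely many classes. The definition is modeled on the notions of genericity for c.e.\ sets in \cite{Joc85}.

\begin{definition}
A \emph{$u$-coarsening} of an equivalence relation $F$ is an equivalence relation that contains $F$ and agrees with $F$ on $[0,u]$. A ceer $F$ is \emph{generic} if it has infinitely many classes and, for every c.e.\ family $\calR$ of finite subsets of $\IN^2$, one of the following holds:
\begin{itemize}
\item Some member of $\calR$ is contained in $F$.
\item There is $u$ such that no member of $\calR$ is contained in a $u$-coarsening of $F$. We then say that $u$ \emph{blocks} $\calR$.\qed
\end{itemize}
\end{definition}

\subsection{Construction}

The proof of the next lemma is a finite injury argument using Sacks preservation (see \cite{Soa87}).

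\begin{lemma}\label{lem:existence}
Given finitely many ceers with no computable diagonal functions, there is a generic ceer $F$ that, as an oracle, computes no diagonal function for any of them.
\end{lemma}
\begin{proof}
By adding $\sim_\emptyset$ we may assume that at least one ceer is given. Let $(\Gamma_j,E_j)_{j\in\IN}$ list effectively all pairs consisting of a functional and a given ceer, and let $(\calR_i)_{i\in\IN}$ list the c.e.\ families of finite subsets of $\IN^2$. We build an increasing sequence of equivalence relations $F_s$, each generated by finitely many pairs. We start with equality, and put $F=\bigcup_sF_s$.

At stage $s$, let $\ell(j,s)$ be the largest $\ell\leq s$ such that $\Gamma_j^{F_s}(x)$ converges within $s$ steps for all $x<\ell$, and $(x,\Gamma_j^{F_s}(x))$ has not yet been enumerated into $E_j$ for any $x<\ell-1$. Let $v(j,s)$ be the least $v$ such that $[0,v]$ meets at least $j+2$ classes of $F_s$ and the computations for $x<\ell(j,s)$ only query pairs from $[0,v]$. Put $u(i,s)=\max_{j\leq i}v(j,s)$.

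Look for the least $i\leq s$ that has not yet acted and for which some $D$, enumerated into $\calR_i$ by stage $s$, generates together with $F_s$ a $u(i,s)$-coarsening of $F_s$. If there is one, let $F_{s+1}$ be this coarsening for the first such $D$, and say that $i$ \emph{acts}. Otherwise let $F_{s+1}=F_s$.

Fix $j$, and choose $s_0$ such that no index below $j$ acts at a stage $s\geq s_0$. For these stages, $F_{s+1}$ agrees with $F_s$ on $[0,v(j,s)]$. So the least interval $[0,v]$ that meets $j+2$ classes no longer changes, and $F$ has at least $j+2$ classes. We claim that $v(j,s)$ converges and that $\Gamma_j^F$ is not a diagonal function for $E_j$.

Suppose there are $s\geq s_0$ and $x<\ell(j,s)$ with $\Gamma_j^{F_s}(x)\mathrel{E_j}x$, and take such a pair with $x$ least. The computations at inputs up to $x$ are then preserved forever, and $\ell(j,\cdot)$ is eventually equal to $x+1$. This proves the claim in this case. If there is no such pair, then $\ell(j,s)$ is nondecreasing for $s\geq s_0$, and every computation below it is permanent and has a value inequivalent to its input. Since $E_j$ has no computable diagonal function, $\ell(j,s)$ has a finite limit $\ell$. Then $\Gamma_j^F(\ell)$ is undefined, and the claim again follows.

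Hence $u(i,s)$ has a limit $u$, and $F_s$ agrees with $F$ on $[0,u]$ for large $s$. Suppose $u$ does not block $\calR_i$, and let $D\in\calR_i$ lie in a $u$-coarsening of $F$. For all large $s$, the set $F_s\cup D$ generates a $u$-coarsening of $F_s$. So $i$ acts at some stage, and $F$ contains a member of $\calR_i$.
\end{proof}

Let $F$ be generic, and let $k$ be the number of $F$-classes that meet $[0,u]$. A \emph{$u$-coloring} is a function $\chi\colon\IN\to\{1,\ldots,k\}$ that is constant on $F$-classes and gives these $k$ classes the colors $1,\ldots,k$, in the order of their least elements. Its kernel $\{(x,y)\mid\chi(x)=\chi(y)\}$ is a $u$-coarsening of $F$. Therefore, if $u$ blocks $\calR$, no member of $\calR$ is contained in the kernel of a $u$-coloring.

\subsection{Random oracles}

\begin{lemma}\label{lem:null}
If $F$ is a generic ceer, then the set of oracles in $2^\IN$ that compute a diagonal function for $F$ has measure zero.
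\end{lemma}
\begin{proof}
Suppose not. By countable additivity and the Lebesgue density theorem, there is a functional $\Gamma$ such that the set $S$ of all $Y$ for which $\Gamma^Y$ is diagonal has measure greater than $1/2$. Let $\calR$ be the c.e.\ family of all finite $D$ such that
\[\{Y\mid(\exists(x,y)\in D)\;\Gamma^Y(x)=y\}\]
has measure greater than $1/2$. If $D\subseteq F$, this set is disjoint from $S$. So $F$ contains no member of $\calR$, and some $u$ blocks $\calR$.

Choose a $u$-coloring $\chi$ at random, coloring the classes that miss $[0,u]$ independently and uniformly. Fix a diagonal function $g$. Since $F$ has infinitely many classes, there are $x_0,x_1,\ldots$ such that the class of $x_n$ misses $[0,u]$ and contains no $x_m$ or $g(x_m)$ with $m<n$. It does not contain $g(x_n)$ either. So the event $\chi(x_n)=\chi(g(x_n))$ has probability $1/k$ independently of the earlier such events, and almost surely one of these events occurs.

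By Fubini's theorem, there is one $u$-coloring $\chi$ such that for almost all $Y\in S$ some pair $(x,\Gamma^Y(x))$ lies in the kernel of $\chi$. A sufficiently large finite subset of this kernel then belongs to $\calR$, which is a contradiction.
\end{proof}

\subsection{Slowly growing DNC functions}

Fix an order function $b$. In this subsection, strings $\sigma$ satisfy $\sigma(i)<b(i)$ for all $i<|\sigma|$. A set $B$ of strings is \emph{$n$-big above $\sigma$} if there is a finite tree of extensions of $\sigma$, with root $\sigma$, whose leaves are in $B$ and whose other nodes have at least $n$ immediate successors. Otherwise $B$ is \emph{$n$-small above $\sigma$}. We use the following standard facts (see \cite{KM17}).
\begin{itemize}
\item[(a)] The union of an $m$-small set and an $n$-small set above $\sigma$ is $(m+n-1)$-small above $\sigma$.
\item[(b)] If $B$ is $n$-small above $\sigma$, then so is $\{\tau\mid B\text{ is $n$-big above }\tau\}$.
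\item[(c)] The set of strings that violate the DNC property is $2$-small above the empty string.
\end{itemize}

\begin{lemma}\label{lem:slow}
If $F$ is a generic ceer, then some $\mathrm{DNC}_b$ function computes no diagonal function for $F$.
\end{lemma}
\begin{proof}
We use triples $(\sigma,B,n)$ in which $n\leq b(|\sigma|)$ and $B$ is closed under extension and $n$-small above $\sigma$. We start with the triple given by (c), and only ever enlarge $\sigma$ and $B$. Call $\tau\supseteq\sigma$ \emph{good} if $B$ is $n$-small above $\tau$. By (b), every set that is $n$-big above $\sigma$ contains a good string, so there are good strings of every length $\geq|\sigma|$. Making the strings $\sigma$ grow, we obtain a $\mathrm{DNC}_b$ function $f$ with no initial segment in any of the sets $B$. It remains to show how to extend a triple so that a given $\Gamma^f$ is not diagonal.

We may assume $b(|\sigma|)\geq 2n$. For finite $D\subseteq\IN^2$ let
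\[L_D=\{\tau\mid(\exists(x,y)\in D)\;\Gamma^\tau(x)=y\},\]
and let $\calR$ be the c.e.\ family of all $D$ such that $L_D$ is $n$-big above $\sigma$. If some $D\in\calR$ is contained in $F$, we extend $\sigma$ to a good string in $L_D$.

Otherwise some $u$ blocks $\calR$. Let $k$ be the number of colors of a $u$-coloring, choose $\ell\geq|\sigma|$ with $b(\ell)\geq(k+1)n$, and let $\tau_1,\ldots,\tau_m$ be the good strings of length $\ell$. They form an $n$-big set above $\sigma$, by (a) and (b). Suppose that for some $j$ and $x$ the set $C_x=\{\tau\mid\Gamma^\tau(x)\text{ converges}\}$ is $kn$-small above $\tau_j$. Then the triple $(\tau_j,B\cup C_x,(k+1)n)$ makes $\Gamma^f$ partial, and we are done.

We show that such $j$ and $x$ exist. If not, we define a $u$-coloring in $m$ steps, starting with the classes that meet $[0,u]$ and coloring finitely many classes at each step. At step $j$, choose $x_j$ in an uncolored class, and a finite tree witnessing that $C_{x_j}$ is $kn$-big above $\tau_j$. Consider the values $\Gamma^\tau(x_j)$ at its leaves, and color arbitrarily those of their classes that are still uncolored, except for the class of $x_j$. Divide the leaves into $k$ parts by the color of their value, putting a leaf in the first part if its value is equivalent to $x_j$. By (a), some part is $n$-big above $\tau_j$, and we give the class of $x_j$ the color of that part. Then $(x_j,\Gamma^\tau(x_j))$ is in the kernel for every leaf $\tau$ in that part.

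Color the remaining classes arbitrarily, and let $D$ be the finite set of pairs just obtained. The set $L_D$ is $n$-big above each $\tau_j$, hence above $\sigma$ by (b). So $D\in\calR$, although $D$ lies in the kernel of a $u$-coloring. This is a contradiction.
\end{proof}

\subsection{Diagonal functions for other ceers}

From now on $\IP=\IP^\emptyset$. The next lemma defeats a functional without activating any new column.

\begin{lemma}\label{lem:other}
Let $p=(s,\bE,I,\calU)\in\IP$, and let $F$ be a generic ceer that computes no diagonal function for any member of $\bE$. For every functional $\Gamma$ there is $q\leq p$, with the same active columns as $p$, such that $\Gamma^Z$ is not a diagonal function for $F$ for any $Z\in[q]$.
\end{lemma}
\begin{proof}
Choose $m$ with $Q^J_m\not\subseteq\calU$. For $D\subseteq\IN^2$ put
\[C_D=\{r\mid(\exists(x,y)\in D)\;\Gamma^{sr}(x)=y\},\]
and let $\calR$ be the c.e.\ family of all finite $D$ with $Q^J_m\subseteq\calU\cup\calO_p(C_D)$. If some $D\in\calR$ is contained in $F$, then Lemma~\ref{lem:question}(ii) gives an admissible $r\in C_D$, and we take $q=pr$.

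Otherwise some $u$ blocks $\calR$. Let $\chi$ be the $u$-coloring that gives color $1$ to every class that misses $[0,u]$. It is computable from $F$. Choose $x$ whose class misses $[0,u]$, and for each color $i$ put
\[D_i=\{x\}\times\chi^{-1}(i),\qquad\calV_i=\calU\cup\calO_p(C_{D_i}).\]
Changing the color of the class of $x$ to $i$ gives a $u$-coloring whose kernel contains $D_i$. So no finite subset of $D_i$ is in $\calR$, and by compactness $Q^J_m\not\subseteq\calV_i$.

Thus each $\calV_i$ is avoidable and $F$-effectively open. By assumption, the members of $\bE$ are weakly precomplete relative to $F$. Lemma~\ref{lem:union}, applied with the oracle $F$, shows that
\[\bigcup_i\calV_i=\calU\cup\calO_p(C_{\{x\}\times\IN})\]
is avoidable. The set $C_{\{x\}\times\IN}$ is c.e.\ without an oracle, so Lemma~\ref{lem:question}(i) gives $q\leq p$ in $\IP$, with the same active columns, such that $\Gamma^Z(x)$ is undefined for all $Z\in[q]$.
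\end{proof}

\begin{corollary}\label{cor:finite}
For any finitely many nontrivial ceers, some degree outside $\Diag$ computes diagonal functions for all of them.
\end{corollary}
\begin{proof}
As in the proof of Lemma~\ref{lem:build}, activate those of the given ceers that have no computable diagonal function. Choose $F$ for them by Lemma~\ref{lem:existence}. Then alternately lengthen the condition and apply Lemma~\ref{lem:other} to the next functional. The union of the stems has the required degree.
\end{proof}

\section{The class of diagonalizing degrees ($\Diag$)}\label{sec:diag}

Let $\calD$ be the set of points of Baire space whose degree is in $\Diag$. For a fixed ceer $E$ and functional $\Gamma$, the statement that $\Gamma^Z$ is a diagonal function for $E$ is $\Pi^0_2$. Hence $\calD$ is $\bpi4$.

To show that this is optimal, we prove that any closed set that can be forced by activating columns can also be forced by finishing them. The argument is in the spirit of the retagging lemma of J.~Steel \cite{Ste78}.

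\begin{lemma}\label{lem:retag}
If $q\leq p$ in $\IP$, then there is $q^*\leq p$, with the same active columns as $p$, such that $[q^*]\subseteq[q]$.
\end{lemma}
\begin{proof}
Write $p=(s,\bE,I,\calU)$ and $q=(sr,\bE',I',\calU')$. Let $J$ be the set of active columns of $p$, and let $K$ be the set of the other active columns of $q$. Choose $k$ with $Q^{J\cup K}_k\not\subseteq\calU'$, and define
\[\calV=\{h\in(\IN^\IN)^J\mid(\forall h'\in Q^K_k)\;(h,h')\in\calU'\}.\]
This set is invariant, it is effectively open by the compactness of $Q^K_k$, and it is avoidable by the choice of $k$. So $q^*=(sr,\bE,I'\cup K,\calV)$ is a condition. If $r*h\in\calU$, then $(h,h')\in\calU'$ for every $h'$, hence $h\in\calV$. Therefore $q^*\leq p$.

Let $r'$ be admissible for $q^*$, and take a bounded $h$ with $r'*h\notin\calV$. Then $(r'*h,h')\notin\calU'$ for some $h'\in Q^K_k$. Since $r'$ has no entry in a column of $I'\cup K$, the bounded point $(h,h')$ witnesses that $r'$ is admissible for $q$. The two conditions have the same stem, so $[q^*]\subseteq[q]$.
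\end{proof}

\begin{lemma}\label{lem:notsigma4}
$\calD$ is not $\bsigma4$.
\end{lemma}
\begin{proof}
Assume that $\calD=\bigcup_n\bigcap_m\bigcup_lP_{n,m,l}$ with each $P_{n,m,l}$ closed.

For a closed set $P$, the conditions $q$ such that $[q]\subseteq P$ or $[q]\cap P=\emptyset$ are dense. Indeed, if $Z\in[q]\setminus P$, we can extend the stem of $q$ along $Z$ until its cylinder misses $P$. Next, let $\Delta_n$ be the set of conditions $q$ for which there is $m$ such that
\[(\forall q'\leq q)(\forall l)\;[q']\not\subseteq P_{n,m,l}.\]
Suppose every $\Delta_n$ is dense. Apply Lemma~\ref{lem:build} to the sets $\Delta_n$ and to the dense sets associated with the $P_{n,m,l}$, obtaining a descending sequence and a point $Z\in\calD$. Given $n$, some member of the sequence is in $\Delta_n$, with a witness $m$. No later member $q'$ has $[q']\subseteq P_{n,m,l}$, so for each $l$ some later member has $[q']\cap P_{n,m,l}=\emptyset$. Hence $Z\notin\bigcup_lP_{n,m,l}$. As $n$ was arbitrary, this contradicts $Z\in\calD$.

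So there are $n$ and a condition $p$ with no extension in $\Delta_n$. Let $\IP_p$ be the set of extensions of $p$ that have the same active columns as $p$. For every $q\in\IP_p$ and every $m$, there are $q'\leq q$ and $l$ with $[q']\subseteq P_{n,m,l}$. By Lemma~\ref{lem:retag}, we can take $q'$ in $\IP_p$.

By Lemma~\ref{lem:existence}, there is a generic ceer $F$ that computes no diagonal function for any of the finitely many ceers attached to $p$. We build a descending sequence in $\IP_p$. At step $m$, we first pass to a condition $q'$ with $[q']\subseteq\bigcup_lP_{n,m,l}$, then apply Lemma~\ref{lem:other} to the $m$-th functional, and then lengthen the condition. The union $Z$ of the stems lies in $\bigcap_m\bigcup_lP_{n,m,l}\subseteq\calD$. But $Z$ computes no diagonal function for $F$, which is a contradiction.
\end{proof}

\begin{theorem}[The class $\Diag$]\label{thm:diag}
\mbox{}
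\begin{enumerate}
\item $\PAdeg\subsetneq\Diag\subsetneq\DNCdeg$.
\item $\Diag$ is incomparable under inclusion with the class of degrees that compute a Martin-L\"of random set. For every order function $b$, it is also incomparable with the class of degrees that compute a $\mathrm{DNC}_b$ function.
\item The oracles in $2^\IN$ whose degree is in $\Diag$ form a $\bpi4$-complete set of measure zero.
\item There is no $\bsigma4$ set $S\subseteq\IN^\IN$ such that $\Diag$ is the class of degrees that compute a member of $S$.
\end{enumerate}
\end{theorem}
\begin{proof}
The first two items and the claim about measure follow from Section~\ref{sec:ceers}, Corollary~\ref{cor:nonPA}, and Lemmas~\ref{lem:existence}, \ref{lem:null}, and \ref{lem:slow}.

The set in the third item is $\bpi4$ for the same reason as $\calD$. Its preimage under the continuous, degree preserving map $Z\mapsto 0^{Z(0)}10^{Z(1)}1\cdots$ is $\calD$, so by Lemma~\ref{lem:notsigma4} it is not $\bsigma4$. By Wadge's theorem (Theorem~22.10 of \cite{Kec95}), a $\bpi4$ subset of $2^\IN$ that is not $\bsigma4$ is $\bpi4$-complete.

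Finally, each functional is continuous on the $\bpi2$ set where it is total. So if $S$ is $\bsigma4$, then the set of oracles that compute a member of $S$ is $\bsigma4$, and it cannot be $\calD$.
\end{proof}

\section{The diagonal function principle ($\DIAG$)}\label{sec:principle}

\subsection{Reverse mathematics}

We refer to \cite{Sim09} for subsystems of second order arithmetic. The statement $\DIAG$ says that every $\Sigma^0_1$ equivalence relation on $\IN$ (with set parameters) that has at least two classes has a diagonal function. The statement $\DNC$ says that for every set $A$ there is a function that is DNC relative to $A$.

\begin{theorem}
Over $\RCA$, $\WKL$ implies $\DIAG$ and $\DIAG$ implies $\DNC$. Neither implication reverses, and neither of $\DIAG$ and $\WWKL$ implies the other. All of these separations are witnessed by $\omega$-models.
\end{theorem}
\begin{proof}
The two arguments at the start of Section~\ref{sec:ceers} give the implications. The first uses $\Sigma^0_1$ separation, which follows from $\WKL$, and the second can be carried out in $\RCA$.

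Let $A_0=\emptyset$. Given $A_n$ that computes no computably bounded DNC function, Theorem~\ref{thm:basis} provides $A_{n+1}=A_n\oplus Z$ with the same property that computes diagonal functions for all nontrivial $A_n$-c.e.\ equivalence relations. The sets computable from some $A_n$ form an $\omega$-model of $\RCA+\DIAG$. It contains no Martin-L\"of random set. Since there is a computable tree of positive measure all of whose paths are random, $\WWKL$ and $\WKL$ fail in this model.

Conversely, let $F$ be a generic ceer. By Lemma~\ref{lem:null}, some Martin-L\"of random set $R=\bigoplus_nR_n$ computes no diagonal function for $F$. By van Lambalgen's theorem, $R_{n+1}$ is random relative to $R_0\oplus\cdots\oplus R_n$. So it computes a path through every tree of positive measure that is computable from this join \cite{Kuc85}. The sets computable from finitely many $R_n$ therefore form an $\omega$-model of $\RCA+\WWKL$, and hence of $\DNC$. The relation $F$ has no diagonal function in this model.
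\end{proof}

\subsection{Weihrauch degree}

We use the notation of \cite{BGP21}. As a Weihrauch problem, $\DIAG$ takes an enumeration of a nontrivial equivalence relation on $\IN$ and returns a diagonal function. The problem $\DNC_\IN$ takes an oracle and returns a function that is DNC relative to it, and $\CN$ takes an enumeration of a proper subset of $\IN$ and returns a number that is not enumerated.

We need three known facts \cite{BBP12,BGP21}. The problem $\CN$ is equivalent to its restriction to instances with exactly one solution, $\CN\times\WKL$ is closed under composition, and $\CN\not\leqW\WKL$.

\begin{theorem}
$\CN\times\DNC_\IN\ltW\DIAG\ltW\CN\times\WKL$. Furthermore, $\DIAG$ is Weihrauch incomparable with both $\WKL$ and $\WWKL$.
\end{theorem}
\begin{proof}
For the first reduction, suppose we are given an oracle $A$ and an enumeration of $\IN\setminus\{n^*\}$. Fix an index $d$ of a program that halts with no oracle and on no input. Enumerate the equivalence relation $E$ on $\IN\times\IN$ generated by the following pairs:
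\begin{itemize}
\item $(n,e)$ and $(n,e')$, whenever $e\sim_Ae'$;
\item $(n,d)$ and $(0,d)$, for all $n$;
\item $(n,e)$ and $(n,d)$, for all $e$ and all $n\neq n^*$.
\end{itemize}
Let $\rho(n,e)=e$ if $n=n^*$, and $\rho(n,e)=d$ otherwise. Two points are $E$-equivalent exactly when their images under $\rho$ are $\sim_A$-equivalent, so $E$ is nontrivial. If $g$ is a diagonal function for $E$, then the first coordinate of $g(0,d)$ is $n^*$. Knowing $n^*$, we can compute $e\mapsto\rho(g(n^*,e))$. This is a diagonal function for $\sim_A$, hence it is DNC relative to $A$.

For the second reduction, use $\CN$ to find a number that is not equivalent to $0$, and then use $\WKL$ to separate its class from the class of $0$.

Every Martin-L\"of random set computes a solution to each computable instance of $\CN\times\DNC_\IN$. By Lemma~\ref{lem:null}, this fails for the computable instance of $\DIAG$ given by a generic ceer. So the first reduction is strict.

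By Corollary~\ref{cor:nonPA}, every computable instance of $\DIAG$ has a solution that computes no Martin-L\"of random set. Hence $\WWKL\not\leqW\DIAG$. It follows that $\WKL\not\leqW\DIAG$, and that the second reduction is strict. Finally, $\CN\leqW\DIAG$ shows that $\DIAG$ is reducible to neither $\WKL$ nor $\WWKL$.
\end{proof}

\end{document}
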